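\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tab}{tab}
\newcommand{\rest}{\mathbin\upharpoonright}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
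\newcommand{\bbS}{\mathbb S}

\title{Cardinals which cannot be given new subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35, 03E55, 03E70}
\keywords{axiom of choice, outer models, fresh subsets, iterated ultrapowers, Kelley--Morse set theory}

\begin{document}
\begin{abstract}
Karagila asked whether one can always, in $\ZF$, force a new subset of a regular cardinal without disturbing the universe below it. We show that one cannot, and that allowing arbitrary outer models does not help. It is consistent relative to $\ZF$ that $\omega_1$ is regular and every outer model with a new subset of $\omega_1$ has a new real. If $\delta$ is an inaccessible cardinal above a supercompact cardinal, then $\ZF$ has an inner model in which $\delta$ is inaccessible and every outer model with the same $V_\delta$, in which $\delta$ is still regular, has the same $V_{\delta+1}$. Under that hypothesis, Kelley--Morse set theory without choice has a countable transitive model to which no class can be added.
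\end{abstract}
\maketitle

\section{Introduction}
In 1970 Morris announced a model of $\ZF$ which cannot be enlarged to a model of $\ZFC$ with the same ordinals. Karagila's construction of such a model \cite{Morris} climbs through the regular cardinals, adding subsets to each one while keeping the lower part of the universe as it was. When the ground model satisfies choice, a step of this kind is always available.

That paper ends with two questions. The first, whether every set can be an image of the power set of a countable union of countable sets, was answered positively in \cite{Iterated}. The second asks whether the basic step is available in $\ZF$ alone. Given a regular cardinal $\kappa$, or more generally a set of regular cardinality, is there a forcing which adds a subset to it and respects the structure below it? In its sharp form, the question asks for a forcing which adds a subset to $\kappa$, but no set of rank $\alpha$ for any $\alpha$ such that $V_\alpha$ does not map onto $\kappa$. The general method of \cite{Iterated} depends on forcings of this sort, and obtains them by starting from a model of $\ZFC$.

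There are two earlier results in the negative direction. Karagila and Schilhan \cite{KS} showed that over Gitik's model \cite{Gitik} every nontrivial forcing adds a countable sequence of ground model elements. That model, however, has no uncountable regular cardinals. In $\ZFC$, Todor\v{c}evi\'c \cite{Todorcevic} showed that, consistently, every forcing which adds a subset to $\omega_1$ adds a real or collapses a cardinal. The second alternative cannot be dropped even in $\ZF+\DC$, where $\Add(\omega_1,1)$ adds no reals.

We answer the question negatively, both at successor cardinals and at inaccessible cardinals. Our results apply to all outer models, whether or not they are generic.

\begin{theorem}\label{thm:succ}
Let $\mu$ be $\omega$ or a supercompact cardinal, and let $\kappa=\mu^+$. Some generic extension has an inner model $N$ of $\ZF$ such that:
\begin{enumerate}
\item In $N$, $|V_\mu|=\mu$, and $\kappa=\mu^+$ is regular.
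\item Every outer model of $N$ with the same subsets of $\mu$ has the same subsets of $\kappa$.
\end{enumerate}
\end{theorem}

In this model $V_\mu$ does not map onto $\kappa$, and yet a new subset of $\kappa$ always comes with a new set of rank at most $\mu$. So the sharp form of the question has a negative answer. For $\mu=\omega$ no large cardinals are used.

The main theorem concerns inaccessible cardinals. Say that $X\subseteq V_\delta^N$ is \emph{amenable} to $N$ if $X\cap V_\gamma\in N$ for every $\gamma<\delta$.

\begin{theorem}\label{thm:inacc}
Suppose that $\kappa$ is supercompact and $\Omega>\kappa$ is inaccessible. There is an inner model $N$ of $\ZF$ such that the following hold for every inaccessible $\delta$ with $\kappa<\delta\leq\Omega$.
\begin{enumerate}
\item $\delta$ is inaccessible in $N$.
\item If $W$ is an outer model of $N$ in which $\delta$ is regular, then every subset of $V_\delta^N$ in $W$ which is amenable to $N$ belongs to $N$.
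\end{enumerate}
In particular, if $\delta$ is regular in $W$ and $V_\delta^W=V_\delta^N$, then $V_{\delta+1}^W=V_{\delta+1}^N$.
\end{theorem}

Write $\GB$ and $\KM$ for G\"odel--Bernays and Kelley--Morse set theory, without any form of choice. If the sets of a countable model of $\GB$ satisfy choice, then a Cohen generic class of ordinals can be added to it without adding sets, as in \cite{Felgner}. So such a model is never maximal. This turns out to be a use of choice that cannot be avoided.

\begin{corollary}\label{cor:KM}
If there is an inaccessible cardinal above a supercompact cardinal, then there is a countable transitive model $\tup{K,\cX}$ of $\KM$ such that $\cX'=\cX$ whenever $\cX\subseteq\cX'\subseteq\cP(K)$ and $\tup{K,\cX'}\models\GB$.
\end{corollary}

The two proofs share a plan. The bounded subsets of the cardinal come in countably many well-orderable layers, as in the Feferman--Levy model and in the models of Apter and Gitik \cite{AG}. If the cardinal stays regular, then all the initial segments of a new subset lie in one layer. We arrange that a later layer contains a reason why the branches through this one are already present.

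For successor cardinals the reason is a specializing function, and the forcing which adds it is the one from the work of Baumgartner \cite{Baumgartner} and Todor\v{c}evi\'c \cite{Todorcevic}. For inaccessible cardinals we imitate a well-known consequence of $0^\#$: a subset of an uncountable regular cardinal whose initial segments are constructible is itself constructible. The difficulty is that our model must contain such a ``sharp'' for each of its own layers. We take these from an iterated ultrapower, following the tradition of finding generic sequences in iterations (see \cite{Dehornoy,Radin}).

\subsection{In this paper}
Section~\ref{sec:prelim} fixes conventions and states the results we quote. Section~\ref{sec:succ} proves Theorem~\ref{thm:succ}. Section~\ref{sec:inacc}, which is independent of it, proves Theorem~\ref{thm:inacc} and Corollary~\ref{cor:KM}. The last section explains what these theorems leave open.

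\section{Preliminaries}\label{sec:prelim}
An \emph{outer model} of $N$ is a transitive model of $\ZF$ which contains $N$ and has the same ordinals. As usual, the reader may take the ground model to be countable. In $\ZF$, an uncountable cardinal $\delta$ is \emph{inaccessible} if no set in $V_\delta$ can be mapped cofinally into $\delta$. In that case $\tup{V_\delta,V_{\delta+1}}\models\KM$.

Every element of $L(x)$ is definable in $L(x)$ from $x$, ordinals, and finitely many members of the transitive closure of $x$. If a forcing is weakly homogeneous, then its maximum condition decides every statement with parameters from the ground model.

By Laver \cite{Laver}, a supercompact cardinal $\mu$ can be made indestructible under ${<}\mu$-directed closed forcing by a forcing of size $\mu$. We also need a special case of Hamkins' theorem on the approximation property \cite{Hamkins}.

\begin{fact}[$\ZFC$]\label{fact:approx}
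Suppose that $\mathbb A$ is a nontrivial forcing of size $\mu$, and $\dot{\mathbb B}$ is forced to be closed under descending sequences of length at most $\mu$. In the extension by $\mathbb A*\dot{\mathbb B}$, every subset of $\mu^+$ whose proper initial segments are in the ground model is itself in the ground model.
\end{fact}

The following properties of iterated ultrapowers are standard (see \cite[\S\S19, 22]{Kanamori}). Let $U$ be a normal fine measure on $\cP_\kappa(\eta)$. Let $\tup{M_\alpha,j_{\beta\alpha}\mid\beta\leq\alpha\in\Ord}$ be the iteration of $M_0=V$ by $U$ and its images, with direct limits at limit stages. Write $\kappa_\alpha=j_{0\alpha}(\kappa)$ and $\eta_\alpha=j_{0\alpha}(\eta)$, and write $\alpha-\gamma$ for the order type of $[\gamma,\alpha)$.

\begin{fact}[$\ZFC$]\label{fact:iter}\leavevmode
\begin{enumerate}
\item Every $M_\alpha$ is well-founded, and we take it to be transitive. The iteration from $\gamma$ onwards is the iteration by $j_{0\gamma}(U)$ as computed in $M_\gamma$. In particular, $M_\alpha\subseteq M_\gamma$ for $\gamma\leq\alpha$.
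\item $\kappa_\gamma$ is the critical point of $j_{\gamma\alpha}$ for $\gamma<\alpha$, and the sequence of the $\kappa_\gamma$ is increasing and continuous. If $\delta$ is inaccessible and $U\in V_\delta$, then $\kappa_\delta=\delta$.
\item $M_{\alpha+1}$ is closed under $\eta_\alpha$-sequences from $M_\alpha$, and $\eta_\alpha<\kappa_{\alpha+1}$.
\end{enumerate}
\end{fact}

\section{Successor cardinals}\label{sec:succ}
Let $\mu$ be $\omega$ or an indestructibly supercompact cardinal, and let $\kappa=\mu^+$. In both cases $\mu^{<\mu}=\mu$, and there is a uniform $\mu$-complete ultrafilter on $\kappa$. Both properties persist after any ${<}\mu$-directed closed forcing which preserves $\kappa$.

\subsection{Sealing one tree}
\begin{definition}
Let $T\subseteq2^{<\kappa}$ be closed under initial segments. Suppose that $\tup{b_\xi\mid\xi<\kappa}$ are elements of $2^\kappa$, and every $t\in T$ is an initial segment of one of them. Let $\xi(t)$ be the least $\xi$ with $t\subseteq b_\xi$, and let
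\[T^*=\{t\in T\mid\xi(s)<\xi(t)\text{ for all }s\subsetneq t\}.\]
A \emph{seal} for $T$ is such a sequence, together with a function $f\colon T^*\to\mu$ which is injective on chains.
\end{definition}

\begin{lemma}[$\ZF$]\label{lem:seal}
Suppose that $\kappa$ is regular and $T$ has a seal. If all the proper initial segments of $y\in2^\kappa$ are in $T$, then $y=b_\xi$ for some $\xi$.
\end{lemma}
\begin{proof}
The function $\alpha\mapsto\xi(y\rest\alpha)$ is non-decreasing. If it is eventually constant with value $\xi$, then $y=b_\xi$. Otherwise $y\rest\alpha\in T^*$ for unboundedly many $\alpha$, and $f$ injects this unbounded set into $\mu$.
\end{proof}

Consider the disjoint sum of $\mu$ copies of every tree order on $\kappa$ which has no chain of size $\kappa$. This is again a tree with no chain of size $\kappa$. Let $\bbS$ consist of the partial functions from this sum to $\mu$ which have size less than $\mu$ and are injective on chains, ordered by reverse inclusion.

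\begin{lemma}\label{lem:S}
$\bbS$ is ${<}\mu$-directed closed, weakly homogeneous, and $\kappa$-c.c.
\end{lemma}
\begin{proof}
Closure is clear. Any two conditions can be made to have their domains in different copies by permuting the copies, which gives homogeneity.

For the chain condition we use the ultrafilter argument familiar from \cite{BMR}. Suppose that $\tup{p_\alpha\mid\alpha<\kappa}$ is an antichain. We may assume that the domains form a $\Delta$-system with root $r$, that the conditions agree on $r$, and that $\dom p_\alpha\setminus r=\{x_\alpha^i\mid i<\rho\}$ for a fixed $\rho<\mu$. For $\alpha\neq\beta$, some $x_\alpha^i$ must be comparable with some $x_\beta^k$.

Fix a uniform $\mu$-complete ultrafilter on $\kappa$. Every node has at most $\mu$ predecessors, so for each $\alpha$ there are $i,k<\rho$ such that $\{\beta\mid x_\alpha^i<x_\beta^k\}$ is in the ultrafilter. The same pair $\tup{i,k}$ works for $\kappa$ many $\alpha$. Any two of the corresponding nodes $x_\alpha^i$ have a common upper bound, so they form a chain of size $\kappa$. This is a contradiction.
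\end{proof}

A \emph{round} is the iteration of $\Add(\mu,1)$, $\Col(\kappa,2^\kappa)$ and $\bbS$, each defined in the model reached so far. All three steps are weakly homogeneous, ${<}\mu$-directed closed, and preserve $\kappa$.

\begin{proposition}\label{prop:round}
After a round over $V$, the tree $T=(2^{<\kappa})^V$ has size $\kappa$ and has a seal.
\end{proposition}
\begin{proof}
After the first two steps $T$ has size $\kappa$, and the functions from $\kappa$ to $2$ which lie in $V$ can be enumerated as $\tup{b_\xi\mid\xi<\kappa}$. Define $T^*$ from this enumeration.

By Fact~\ref{fact:approx}, the union of a chain of size $\kappa$ in $T^*$ would be some $b_\xi$. But the function $t\mapsto\xi(t)$ is injective on such a chain, and is bounded by $\xi$ there. So $T^*$ has no chain of size $\kappa$. It therefore embeds into one of the trees in the definition of $\bbS$, and the third step adds the required $f$.
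\end{proof}

\subsection{The model}
Iterate $\omega$ rounds with finite support, and let $G$ be generic. Let $W_k$ be the model obtained after $k$ single steps, so that the $k$th round starts at $W_{3k}$. Set
\[S_k=\cP(\kappa)\cap W_k,\qquad\vec S=\tup{S_k\mid k<\omega},\qquad N=L(\vec S).\]

\begin{lemma}\label{lem:ords}
Every set of ordinals in $N$ belongs to some $W_k$.
\end{lemma}
\begin{proof}
Let $x\in N$ be a set of ordinals. There are $k$, $a\in W_k$ and a formula $\varphi$ such that $x=\{\xi\mid V[G]\models\varphi(\xi,a,\vec S)\}$. For $l\geq k$, let $\Phi_l(\xi)$ be the statement that, in $W_l$, the maximum condition of the remaining iteration forces $\varphi(\xi,a,\vec S)$.

The remaining iteration and its name for $\vec S$ are definable in $W_l$ from $\kappa$, $l$ and $S_0,\dots,S_{l-1}$, with no reference to the generic filter. So for $l>k$, the parameters of $\Phi_l(\xi)$ lie in $W_{l-1}$. If it holds, then by weak homogeneity it is forced over $W_{l-1}$ by the maximum condition of the next step. That is, $\Phi_l(\xi)$ implies $\Phi_{l-1}(\xi)$.

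If $\xi\in x$, then this is forced by a condition in $G$, which has finite support. So $\Phi_l(\xi)$ holds for some $l$, and hence $\Phi_k(\xi)$ holds. Conversely, $\Phi_k(\xi)$ implies $\xi\in x$. Therefore $x\in W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
After Laver's preparation, if it is needed, we may construct $N$ as above. By Lemma~\ref{lem:ords}, $\kappa$ is regular in $N$.

Some elements of $S_0$ code a bijection between $\mu$ and $V_\mu$, and a sequence of surjections from $\mu$ onto the nonzero ordinals below $\kappa$. So these belong to $N$, and $\kappa=\mu^+$ there. No $W_k$ has new bounded subsets of $\mu$, so by Lemma~\ref{lem:ords} and induction on rank, $V_\mu^N=V_\mu$.

Let $T_k=(2^{<\kappa})^{W_{3k}}$. The increasing sequence $\tup{T_k\mid k<\omega}$ is in $N$, and its union is $(2^{<\kappa})^N$. Each $T_k$ has a seal in $N$, since the seal given by Proposition~\ref{prop:round} is coded by an element of $S_{3k+3}$.

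Now let $W$ be an outer model with the same subsets of $\mu$. If $\kappa$ were singular in $W$, then using the sequence of surjections we could code a well-ordering of type $\kappa$ by a subset of $\mu$. This subset would be in $N$, which is impossible. So $\kappa$ is regular in $W$.

Let $y\in2^\kappa\cap W$. Each proper initial segment of $y$ is coded by a subset of $\mu$, so it lies in $N$, and thus in some $T_k$. By regularity, one $k$ works for all of them. Lemma~\ref{lem:seal}, applied in $W$, gives $y\in N$.
\end{proof}

\section{Inaccessible cardinals}\label{sec:inacc}
\subsection{A prediction principle}
We first isolate the property of $N$ which is responsible for Theorem~\ref{thm:inacc}.

\begin{definition}[$\ZF$]\label{def:pred}
An inaccessible cardinal $\delta$ is \emph{predictable} if $V_\delta$ is the union of an increasing sequence $\tup{O_n\mid n<\omega}$ such that the following hold for every $n$.
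\begin{enumerate}
\item $\delta$ maps onto $O_n$, and $x\cap V_\gamma\in O_n$ whenever $x\in O_n$ and $\gamma<\delta$.
\item There are a club $C\subseteq\delta$ and a function $D\colon\delta\times\delta\to V_\delta$ with the following property. If $\gamma\in C$ and $t\in O_n$ is a subset of $\gamma$, then there is $\xi<\gamma$ such that $t\cap\beta=D(\xi,\beta)$ for all $\beta\in C$ with $\xi<\beta<\gamma$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pred}
Suppose that $\delta$ is predictable in $N$, and that $X\subseteq V_\delta^N$ is amenable to $N$. Suppose also that every function from a smaller ordinal into $\delta$ is bounded, provided it is definable with parameters over $\tup{V_\delta^N,\in,X,P}$ for some $P\in V_{\delta+1}^N$. Then $X$ is definable with parameters over $\tup{V_\delta^N,\in,P}$ for some $P\in V_{\delta+1}^N$. In particular, $X\in N$.
\end{proposition}
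\begin{proof}
The least $n$ such that $X\cap V_\gamma\in O_n$ is a non-decreasing function of $\gamma$. There is no definable cofinal map from $\omega$ into $\delta$, so a single $n$ works for all $\gamma$.

Suppose first that $X\subseteq\delta$, and take $C$ and $D$ for this $n$. For $\gamma\in C$, let $\xi_\gamma<\gamma$ be the least witness for $t=X\cap\gamma$. We claim that some value $\xi$ is taken unboundedly often. Otherwise $h(\xi)=\sup\{\gamma\in C\mid\xi_\gamma=\xi\}$ is below $\delta$ for all $\xi$. The boundedness assumption then gives $\gamma\in C$ which is closed under $h$, and $\gamma\leq h(\xi_\gamma)<\gamma$ is absurd. For a value $\xi$ as in the claim,
\[X=\bigcup\{D(\xi,\beta)\mid\beta\in C,\ \beta>\xi\}.\]

In general, fix a surjection $\nu\colon\delta\to O_n$ in $N$. Let $Z\subseteq\delta$ be the set of G\"odel codes of the pairs $\tup{\gamma,i}$ such that $\nu(i)=X\cap V_\gamma$. Each $Z\cap\zeta$ can be computed from $X\cap V_\zeta$ and $\nu$, so $Z$ is amenable to $N$. The first case applies to $Z$, and $X$ is definable from $Z$ and $\nu$.
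\end{proof}

\subsection{The iteration and its structures}
For the rest of the section, $\kappa$ is supercompact and $\Omega>\kappa$ is inaccessible. Let $\eta=|V_{\kappa+\omega^2+\omega}|$, and fix an iteration as in Fact~\ref{fact:iter}. Let
\[Y_\alpha=V_{\kappa_\alpha+\omega^2}^{M_\alpha},\qquad\chi_\alpha=(2^{|Y_\alpha|})^{M_\alpha}.\]
By Fact~\ref{fact:iter}, $Y_\gamma=V_{\kappa_\gamma+\omega^2}\cap M_\alpha$ whenever $\gamma\leq\alpha$. For $m<\omega$ define
\[e_{\beta,m}=j_{\beta,\beta+1}\rest V_{\kappa_\beta+\omega\cdot(m+1)}^{M_\beta},\qquad g_m^\alpha=\{e_{\beta,m}\mid\beta<\alpha\}.\]
By closure, $e_{\beta,m}\in M_{\beta+1}$. It is a subset of $V_{\kappa_{\beta+1}+\omega\cdot(m+1)}$ of rank at least $\kappa_{\beta+1}$, so $e_{\beta,m}\in Y_{\beta+1}\setminus Y_\beta$. Consequently $g_m^\alpha\subseteq Y_\alpha$, and $g_m^\alpha\cap Y_\gamma=g_m^\gamma$ for $\gamma\leq\alpha$.

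Let us explain where this is going. Our model will contain each $g_m^\Omega$, but it will know the sequence of them only up to a finite change in every coordinate. The $n$th layer will consist of the sets definable from the first $n$ coordinates. We will show that a subset of $\kappa_\gamma$ in the $n$th layer is described by a ``table'' which is small enough to be moved by the maps $e_{\beta,n+1}$. When $\gamma$ is a limit ordinal, the table comes from an earlier stage of the iteration, and this is the prediction we need.

Definability will be handled by an infinitary language. For each $m<\omega$ there are infinitely many variables of \emph{sort} $m$. The atomic formulas are ``$y\in x$'', where $y$ is any set and $x$ is a variable. Formulas are closed under negation, existential quantification, and disjunctions of sets of formulas which have finitely many free variables between them. An \emph{$n$-formula} is one whose free variables have sorts below $n$.

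Given a sequence $g=\tup{g_m\mid m<\omega}$ of subsets of $Y$, let $\fA(Y,g)$ be the structure in which the variables of sort $m$ range over
\[[g_m]=\{z\subseteq Y\mid z\mathbin\triangle g_m\text{ is finite}\}.\]
Let $\fA_\alpha=\fA(Y_\alpha,g^\alpha)$. We say that a formula \emph{holds at stage $\alpha$} if it is satisfied in $\fA_\alpha$ when every free variable of sort $m$ is given the value $g_m^\alpha$.

\begin{lemma}\label{lem:restrict}
Let $Y\subseteq Y'$, and let $t=\tup{t_m\mid m<\omega}$ be subsets of $Y'\setminus Y$. Let $\psi$ be a formula, and let $a$ assign to its free variables values in $\fA(Y'\setminus Y,t)$. There is a formula $\psi^a$, with no new free variables, such that for all $g$ and all $\vec z$ in $\fA(Y,g)$,
\[\fA(Y',g\cup t)\models\psi(\vec z\cup a)\iff\fA(Y,g)\models\psi^a(\vec z).\]
Unions are taken coordinatewise. The formula $\psi^a$ is computed absolutely from $\psi,a,Y,Y'$ and $t$.
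\end{lemma}
\begin{proof}
We define $\psi^a$ by recursion. Keep ``$y\in x$'' if $y\in Y$, and otherwise replace it by the truth value of $y\in a(x)$. Pass through negations and disjunctions. Replace $\exists x\,\varphi$, where $x$ has sort $m$, by $\bigvee_{s\in[t_m]}\exists x\,\varphi^{a[x\mapsto s]}$.
\end{proof}

We use the lemma in two ways. The first removes a tail of the iteration. For $\gamma\leq\alpha$, the sequence $\tup{g_m^\alpha\setminus g_m^\gamma\mid m<\omega}$ and the set $Y_\alpha$ are in $M_\gamma$. Hence:
\begin{itemize}
\item[(R1)] Each formula $\psi\in M_\gamma$ can be converted, uniformly in $M_\gamma$, into a formula which holds at stage $\gamma$ if and only if $\psi$ holds at stage $\alpha$.
\end{itemize}
For an ordinal $\sigma$, let $T_\sigma(\psi)$ be the result of converting $j_{0\sigma}(\psi)$ from stage $\sigma$ to stage $0$. This operation is definable from $U$, so every $M_\gamma$ has its own version of it. By Fact~\ref{fact:iter}(1), for $\psi\in M_\gamma$,
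\begin{equation}\label{eq:tail}
j_{\gamma\alpha}(\psi)\text{ holds at stage }\alpha\iff T_{\alpha-\gamma}^{M_\gamma}(\psi)\text{ holds at stage }\gamma.
\end{equation}

The second use removes a single step. Since $g_m^{\beta+1}$ and $g_m^\beta$ differ by one element, $\fA_{\beta+1}=\fA(Y_{\beta+1},g^\beta)$. So we may apply the lemma with every $t_m$ empty, which can be done inside $M_{\beta+1}$. In $V$, given $Y\subseteq Y_0$, an $n$-formula $\psi$, and $w\in(Y_0\setminus Y)^n$, write $\psi^{Y,w}$ for the formula $\psi^a$ obtained with $Y'=Y_0$, $t_m=\varnothing$, and $a(x)=\{w_m\}$ for $x$ of sort $m$. Let $e_\beta\rest n=\tup{e_{\beta,m}\mid m<n}$. Computing in $M_{\beta+1}$, we have:
\begin{itemize}
\item[(R2)] An $n$-formula $\psi\in M_{\beta+1}$ holds at stage $\beta+1$ if and only if $\psi^{Y_\beta,e_\beta\rest n}$ holds at stage $\beta$.
\end{itemize}

\subsection{Reducers and tables}
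The next definition borrows its main idea from Bukovsk\'y's characterization of generic extensions \cite{Bukovsky}.

\begin{definition}
A \emph{reducer} is a triple $p=\tup{Y,\nu,F}$ as follows: $\nu$ is an infinite cardinal, $Y\in H_{\nu^+}$, and $F$ assigns to each set $\Delta$ of formulas in $H_{\nu^+}$, with finitely many free variables between them, a subset $F(\Delta)\subseteq\Delta$ of size at most $\nu$.

A reducer in one of the models $M_\alpha$ is \emph{correct for stage $\beta$} if $Y=Y_\beta$, and $\bigvee\Delta$ is equivalent in $\fA_\beta$ to $\bigvee F(\Delta)$ for all $\Delta\in\dom F$.
\end{definition}

A reducer $p$ turns any formula $\psi$ into a formula $p(\psi)\in H_{\nu^+}$. Atomic formulas ``$y\in x$'' with $y\notin Y$ are replaced by the empty disjunction, $p$ passes through negations and quantifiers, and
\[p\Big(\bigvee\Delta\Big)=\bigvee F(\{p(\varphi)\mid\varphi\in\Delta\}).\]
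If $p$ is correct for stage $\beta$, then by induction $p(\psi)$ and $\psi$ are equivalent in $\fA_\beta$.

By the choice of $\eta$, a reducer $\tup{Y_\beta,\chi_\beta,F}$ of $M_\beta$ belongs to $M_{\beta+1}$, is a reducer there, and has rank below $\kappa_{\beta+1}$. This is why we need $U$ to be a supercompactness measure of high degree.

\begin{definition}
Let $\sigma$ be an ordinal and $\psi$ an $n$-formula. The \emph{table} $\tab_{\sigma,n}(\psi)$ is the function
\[\tup{p,w}\mapsto p\big(T_\sigma(\psi)^{Y,w}\big),\]
where $p=\tup{Y,\nu,F}$ ranges over the reducers in $V_\kappa$, and $w$ ranges over the $n$-tuples from $V_{\kappa+\omega\cdot n+1}\setminus V_\kappa$.
\end{definition}

The values of a table lie in $V_\kappa$. So the table is a subset of $V_{\kappa+\omega\cdot(n+1)}$, no matter how large $\sigma$ and $\psi$ are. Tables are definable from $U$, so they can be computed in every $M_\gamma$.

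Let $\alpha$ be a limit ordinal. For $\gamma\leq\gamma'<\alpha$ we have $\alpha-\gamma'\leq\alpha-\gamma\leq j_{\gamma\gamma'}(\alpha-\gamma)$. So the function $\gamma\mapsto j_{\gamma\alpha}(\alpha-\gamma)$ is non-increasing on $\alpha$, and it has an eventual value $\sigma_\alpha$.

\begin{lemma}\label{lem:table}
Let $\alpha$ be a limit ordinal, and let $\gamma=\beta+1<\alpha$ satisfy $j_{\gamma\alpha}(\alpha-\gamma)=\sigma_\alpha$. Let $\psi=j_{\gamma\alpha}(\bar\psi)$ be an $n$-formula, and let $\bar R=\tab_{\alpha-\gamma,n}^{M_\gamma}(\bar\psi)$. Then:
\begin{enumerate}
\item $j_{\gamma\alpha}(\bar R)=\tab_{\sigma_\alpha,n}^{M_\alpha}(\psi)$.
\item If $p\in V_{\kappa_\gamma}^{M_\gamma}$ is a reducer of $M_\gamma$ which is correct for stage $\beta$, then $\psi$ holds at stage $\alpha$ if and only if $\bar R(p,e_\beta\rest n)$ holds at stage $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
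The first assertion is elementarity. For the second, note that $\tup{p,e_\beta\rest n}$ is in the domain of $\bar R$. Now apply \eqref{eq:tail}, then (R2), and then the correctness of $p$.
\end{proof}

\begin{proposition}\label{prop:reducers}
For every $\alpha$, $M_\alpha$ has a reducer $\tup{Y_\alpha,\chi_\alpha,F}$ which is correct for stage $\alpha$.
\end{proposition}
\begin{proof}
It is enough to find in $M_\alpha$, uniformly for each finite list of variables $\vec x$, a function $v$ on the formulas with free variables among $\vec x$ such that $v$ takes at most $\chi_\alpha$ values, and formulas with the same value are equivalent in $\fA_\alpha$. We then let $F(\Delta)$ choose one formula for each value that $v$ takes on $\Delta$. The proof is by induction on $\alpha$.

If $\alpha=0$, then $\fA_0\in M_0$. Let $v(\psi)$ be the relation that $\psi$ defines in $\fA_0$. There are at most $2^{|Y_0|}=\chi_0$ such relations.

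If $\alpha=\beta+1$, let $p$ be given by the induction hypothesis, so that $p\in V_{\kappa_\alpha}^{M_\alpha}$. Let $v(\psi)$ be the function $a\mapsto p(\psi^a)$, where $a$ ranges over the assignments of finite subsets of $Y_\alpha\setminus Y_\beta$ to $\vec x$, and $\psi^a$ is given by Lemma~\ref{lem:restrict} with every $t_m$ empty. Every assignment in $\fA_\alpha$ has the form $\vec z\cup a$ with $\vec z$ in $\fA_\beta$. So $v(\psi)$ determines the relation defined by $\psi$. In $M_\alpha$ there are at most $\kappa_\alpha^{|Y_\alpha|}=\chi_\alpha$ values.

Suppose that $\alpha$ is a limit, and fix $n$ above the sorts of $\vec x$. For a list $\vec u$ of finite subsets of $Y_\alpha$, obtain $\psi_{\vec u}$ from $\psi$ by negating ``$y\in x_i$'' wherever $x_i$ is free and $y\in u_i$. Then $\psi_{\vec u}$ holds at stage $\alpha$ exactly when $\psi$ is satisfied by the assignment which differs from the standard one by $\vec u$. Every assignment in $\fA_\alpha$ arises in this way. Let $v(\psi)$ be the function
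\[\vec u\mapsto\tab_{\sigma_\alpha,n}^{M_\alpha}(\psi_{\vec u}).\]
Tables are subsets of $Y_\alpha$, so there are at most $\chi_\alpha$ values.

Suppose that $v(\psi)=v(\psi')$, and fix $\vec u$. Choose $\gamma=\beta+1<\alpha$ large enough for Lemma~\ref{lem:table} to apply to both $\psi_{\vec u}$ and $\psi'_{\vec u}$. By its first part, the two tables at $\gamma$ have the same image, so they are equal. By the induction hypothesis there is a reducer as required in its second part. Therefore $\psi_{\vec u}$ holds at stage $\alpha$ if and only if $\psi'_{\vec u}$ does.
\end{proof}

\subsection{The model}
Write $g_m=g_m^\Omega$, and let $\cG=\tup{[g_m]\mid m<\omega}$ be the sequence of sorts of $\fA_\Omega$. Fix a set of ordinals $B\in M_\Omega$ which codes $Y_\Omega$ together with a well-ordering of it, and let
\[N=L(B,\cG).\]
Let $\cO_n$ be the class of sets which are definable in $N$ from ordinals, $B$, $\cG$, and $g_0,\dots,g_{n-1}$.

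Every element of $Y_\Omega$ is definable from $B$ and ordinals. It follows that $N=\bigcup_n\cO_n$, and that $\cO_n$ does not change when each $g_m$ is replaced by another element of $[g_m]$. So the relation ``$x\in\cO_n$'' is definable in $N$ from $B$ and $\cG$. Each $\cO_n$ has a well-ordering which is definable in $N$ from $B,\cG,g_0,\dots,g_{n-1}$.

\begin{lemma}\label{lem:names}
If $t\in\cO_n$ is a subset of an ordinal $\zeta$, then there is a sequence of $n$-formulas $\tup{\psi_i\mid i<\zeta}\in M_\Omega$ such that $i\in t$ if and only if $\psi_i$ holds at stage $\Omega$.
\end{lemma}
\begin{proof}
We use the usual ramified language, with $\fA_\Omega$ in place of a generic filter. All the syntactic definitions take place in $M_\Omega$.

A \emph{name} is a finite list of variables, together with a set of pairs $\tup{\varphi,\tau}$ where $\varphi$ is a formula and $\tau$ is a name. Its value under an assignment $s$ to its variables is the set of all values of $\tau$ under $s'$. Here $\tup{\varphi,\tau}$ is one of its pairs, and $s'$ extends $s$ to the variables of $\varphi$ and $\tau$ and satisfies $\varphi$ in $\fA_\Omega$.

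A quantifier over the elements of a name can be expressed by a disjunction over its pairs, followed by quantifiers over the additional variables, which we rename when necessary. So the recursion used to define forcing gives formulas expressing membership and equality between the values of names. It then gives a formula for every $\Delta_0$ statement about them.

There are names for every set in $M_\Omega$, for the value of a variable, and for each $[g_m]$. Hence there are names for $\cG$ and for the transitive closure of $\{B,\cG\}$. By recursion on $\xi$ we obtain a name without variables for $L_\xi(B,\cG)$. At successor steps, for each first-order formula and each tuple of names occurring in the previous level, we include the name of the subset which they define. At limit steps we take unions.

By reflection, $t$ is definable over some $L_\xi(B,\cG)$ from ordinals, $B$, $\cG$, and $g_0,\dots,g_{n-1}$. So ``$i\in t$'' is a $\Delta_0$ statement about names whose variables have sorts below $n$.
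\end{proof}

\begin{proposition}\label{prop:main}
Every inaccessible $\delta$ with $\kappa<\delta\leq\Omega$ is predictable in $N$.
\end{proposition}
\begin{proof}
Since $N\subseteq V$, $\delta$ is inaccessible in $N$. Let $O_n=\cO_n\cap V_\delta$. Ordering $O_n$ first by rank, and then by the well-ordering of $\cO_n$, gives order type $\delta$. The first clause of Definition~\ref{def:pred} follows. Fix $n$ for the second clause.

We begin by checking that $N$ has the data we need.
\begin{itemize}
\item Listing $g_m$ by rank gives $\tup{e_{\beta,m}\mid\beta<\Omega}$. From $g_0$ we can therefore read the sequences of the $\kappa_\beta$ and of the $Y_\beta$, for $\beta<\Omega$.
\item The sorts of $\fA_\beta$ are the sets $\{z\cap Y_\beta\mid z\in[g_m]\}$. So $\tup{\fA_\beta\mid\beta<\Omega}\in N$.
\item Satisfaction is absolute, and $V_{\kappa_{\beta+1}}^{M_{\beta+1}}$ is a rank initial segment of $Y_\Omega$. Using $B$ and Proposition~\ref{prop:reducers}, we can thus choose in $N$ a sequence $\tup{p_\beta\mid\beta<\Omega}$, where $p_\beta\in V_{\kappa_{\beta+1}}^{M_{\beta+1}}$ is a reducer which is correct for stage $\beta$.
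\item Let $Z_\beta=V_{\kappa_\beta+\omega\cdot(n+2)}^{M_\beta}$, which is the domain of $e_{\beta,n+1}$. The system $\tup{j_{\beta\beta'}\rest Z_\beta\mid\beta\leq\beta'<\Omega}$ is in $N$. It is obtained from $g_{n+1}$ by composing at successor stages, and collapsing the direct limit at limit stages.
\end{itemize}
So $N$ contains the function defined, for $\beta_0\leq\beta<\delta$ and $R\in Z_{\beta_0}$, by
\[D'(\beta_0,R,\beta)=\{i<\kappa_\beta\mid j_{\beta_0,\beta+1}(R)(i,p_\beta,e_\beta\rest n)\text{ is a formula holding at stage }\beta\}.\]

Let $\gamma<\delta$ be a limit ordinal, and let $t\in O_n$ be a subset of $\kappa_\gamma$. We claim that for some $\beta_0<\gamma$ and $R\in Z_{\beta_0}$,
\begin{equation}\label{eq:predict}
t\cap\kappa_\beta=D'(\beta_0,R,\beta)\qquad\text{whenever }\beta_0\leq\beta<\gamma.
\end{equation}
By Lemma~\ref{lem:names} and (R1), there is a sequence of $n$-formulas $\vec\psi=\tup{\psi_i\mid i<\kappa_\gamma}\in M_\gamma$ such that $i\in t$ if and only if $\psi_i$ holds at stage $\gamma$. Choose $\beta_0<\gamma$ such that $\vec\psi$ is in the range of $j_{\beta_0\gamma}$, and $j_{\beta_0\gamma}(\gamma-\beta_0)=\sigma_\gamma$.

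For $\beta_0\leq\beta<\gamma$, let $\vec\psi^{\,\beta}$ be the preimage of $\vec\psi$ under $j_{\beta\gamma}$. Define $R_\beta\in Z_\beta$ by
\[R_\beta(i,p,w)=\tab_{\gamma-\beta,n}^{M_\beta}(\psi^\beta_i)(p,w)\qquad(i<\kappa_\beta).\]
We have $j_{\beta\gamma}(\gamma-\beta)=\sigma_\gamma$ for all these $\beta$, so $j_{\beta\gamma}(R_\beta)$ does not depend on $\beta$. Hence $R_{\beta+1}=j_{\beta_0,\beta+1}(R_{\beta_0})$. For $i<\kappa_\beta$ we have $j_{\beta+1,\gamma}(\psi_i^{\beta+1})=\psi_i$. By Lemma~\ref{lem:table}, $i\in t$ if and only if $R_{\beta+1}(i,p_\beta,e_\beta\rest n)$ holds at stage $\beta$. This proves \eqref{eq:predict} with $R=R_{\beta_0}$.

Finally, enumerate in $N$ the pairs $\tup{\beta_0,R}$ with $\beta_0<\delta$ and $R\in Z_{\beta_0}$, ordering them first by $\beta_0$ and then by $B$. This enumeration has order type $\delta$, and the index of a pair is at least its first coordinate. If $\tup{\beta_0,R}$ has index $\xi\leq\beta$, let $D(\xi,\beta)=D'(\beta_0,R,\beta)$. In all other cases let $D(\xi,\beta)=\varnothing$. Let $C$ be the set of limit ordinals $\gamma<\delta$ such that $\kappa_\gamma=\gamma$, and every pair with $\beta_0<\gamma$ has index below $\gamma$. Then $C\in N$ is a club, and by \eqref{eq:predict}, $C$ and $D$ are as required.
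\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inacc}]
By Proposition~\ref{prop:main}, $\delta$ is predictable in $N$. Suppose that $\delta$ is regular in $W$, and $X\in W$ is a subset of $V_\delta^N$ which is amenable to $N$. Every function mentioned in Proposition~\ref{prop:pred} is in $W$, and is therefore bounded. So $X\in N$. If $V_\delta^W=V_\delta^N$, then every subset of $V_\delta^N$ in $W$ is amenable to $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KM}]
Let $\tup{K,\cX}$ be the transitive collapse of a countable elementary submodel of $\tup{V_\Omega^N,V_{\Omega+1}^N}$. It satisfies $\KM$, and it satisfies the statement that $\Ord$ is predictable.

Suppose that $\cX\subseteq\cX'$, $\tup{K,\cX'}\models\GB$, and $X\in\cX'$. By Separation $X$ is amenable to $K$, and by Replacement it satisfies the boundedness assumption of Proposition~\ref{prop:pred}. The proof of that proposition shows that $X$ is definable over $K$ from a class in $\cX$. Therefore $X\in\cX$.
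\end{proof}

\section{Can every forcing add a real?}
Our theorems show that a given regular cardinal may be impossible to extend. They do not show that the whole universe can be. Theorem~\ref{thm:succ} says nothing about cardinals above $\kappa$, and Theorem~\ref{thm:inacc} does not exclude a forcing which preserves $V_\delta$ and makes $\delta$ singular. We have not been able to settle the global problem.

\begin{question}
Is it consistent with $\ZF$ that every nontrivial forcing adds a real? Or does $\ZF$ prove that for every $\alpha$, some nontrivial forcing adds no sets of rank below $\alpha$?
\end{question}

In a model of the first kind, every nontrivial constructible forcing would add a real. Foreman, Magidor and Shelah \cite{FMS} derived this conclusion from the existence of $0^\#$, so it is natural to expect large cardinals to be involved. The same may be true of our main theorem.

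\begin{question}
What is the consistency strength of a predictable cardinal? Are large cardinals needed to obtain a countable model of $\GB$ to which no class can be added?
\end{question}

Finally, the model of Theorem~\ref{thm:succ} for $\mu=\omega$ necessarily fails to satisfy $\DC$. We do not know whether anything weaker than $\DC$ is enough to restore the basic step at $\omega_1$.

\begin{question}
Does countable choice imply that some forcing adds a subset to $\omega_1$ without adding a real?
\end{question}

\end{document}
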